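\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathsf i}
\newcommand{\oo}{\mathsf o}
\DeclareMathOperator{\spec}{sp}

\title[Quasicrystalline ground states]{Quasicrystalline ground states and the freezing transition of the Lifshitz--Petrich model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Lifshitz--Petrich free energy, an isotropic Landau functional with two preferred wave numbers $1$ and $2\cos(\pi/12)$. In the limit in which these wave numbers are imposed exactly, we minimise it over all stationary fields, with no assumption of periodicity, symmetry or discrete spectrum. We first locate the freezing point and show that the transition is discontinuous. We then prove that, on an explicit interval beyond this point, the ground states are exactly the dodecagonal quasicrystals proposed by Lifshitz and Petrich in 1997. Finally, we show that low energy configurations with a large finite stiffness are locally close to these quasicrystals, and we exclude periodic ground states of the limiting model on a much longer interval.
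\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}\label{S:intro}
Patterns with long-range order and no periodicity are found in metallic alloys, in polymeric and micellar materials, and on the surface of vibrated fluids. In soft matter they are usually attributed to the presence of two length scales in an isotropic interaction \cite{MT,LP,BDL}. Whether such an interaction can force its ground states to be quasicrystals is the aperiodic counterpart of the crystallisation problem. We refer to \cite{BL,Rad} for surveys.

In this paper we consider the standard continuum model for this mechanism, introduced by Lifshitz and Petrich \cite{LP}. For a doubly periodic $u\in H^4_{\rm loc}(\R^2)$, with $\langle\cdot\rangle$ the spatial mean, the free energy is
\begin{equation}\label{eq:LP}
\cF_c(u)=\Big\langle \frac c2(\cL u)^2+V(u)\Big\rangle,\qquad
\cL=(\Delta+1)(\Delta+q^2),\qquad
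V(s)=-\frac\eps2s^2-\frac13s^3+\frac14s^4 ,
\end{equation}
where $c>0$, $\eps\in\R$ and
\[
q=2\cos(\pi/12),\qquad q^2=2+\sqrt3 .
\]
A general cubic coefficient $\alpha\ne0$ is removed by scaling, which replaces $(c,\eps)$ by $(c,\eps)/\alpha^2$. The limit $c\to\infty$, in which the analysis of \cite{LP} is carried out, is therefore the regime of weak crystallisation. In this limit the wave vectors are confined to the two circles
\[
\Gamma=\{k\in\R^2:\ |k|=1\text{ or }|k|=q\}.
\]

Lifshitz and Petrich evaluated the limiting energy on a list of trial patterns. They found that a twelvefold quasicrystal with $24$ modes is the best of them in a range of $\eps$. The comparison has since been refined and extended to more candidates and to finite $c$, see \cite{JTZS,SBL}. Such comparisons give upper bounds on the minimum. They leave open whether the quasicrystal is a ground state, since a competitor may use any number of modes in any directions, or a continuum of them. On the rigorous side, Braaksma, Iooss and Stolovitch \cite{BIS} constructed quasiperiodic solutions of the Swift--Hohenberg equation, without a claim of minimality. Aperiodic ground states are known for lattice models built from tilings \cite{Rad}, and they occur alongside periodic ones for the highly degenerate pair potentials of S\"ut\H o \cite{Su}. Recent exact results for isotropic continuum energies, such as \cite{Reg,MS}, concern lamellae and lattices. To our knowledge, no lower bound matching a quasicrystalline trial state was known for \eqref{eq:LP}. Our goal is to prove one.

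We start from an idea of Carrillo, Gvalani, Pavliotis and Schlichting \cite[Section 5.1]{CGPS}, which goes back in physics to Landau and to Alexander and McTague \cite{AM}. For the McKean--Vlasov free energy on a torus, they showed that a resonance $k^a=k^b+k^c$ among the dominant modes forces a discontinuous transition. The reason is that the sum of these modes, taken in phase, has a cubic term of favourable sign. That argument produces a competitor, but it does not locate the transition or identify the new phase. We show that for \eqref{eq:LP} the full network of resonances also gives a sharp lower bound, and so determines both.

\subsection{Statement of main results}
Let $X\subset C(\R^2)$ be the closed space of real distributional solutions of $\cL u=0$, with the topology of locally uniform convergence.

\begin{defn}
A \emph{state} is a translation-invariant Borel probability measure $\mu$ on $X$ with $\E\,u(0)^4<\infty$. Its energy is $\cE(\mu)=\E\,V(u(0))$. We set $e(\eps)=\inf_\mu\cE(\mu)$ and call a minimiser a \emph{ground state}.
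\end{defn}

Every periodic or almost periodic element of $X$ defines a state through its translates, with energy $\langle V(u)\rangle$. States may also have continuous spectrum. Identify $\R^2$ with $\C$, put $\zeta=e^{i\pi/6}$, and let
\[
\Phi=\{\zeta^j,\ (1+\zeta)\zeta^j:\ 0\le j<12\}\subset\Gamma\cap\Z[\zeta].
\]
The dodecagonal quasicrystals of amplitude $t>0$ form the compact family
\[
\cQ_t=\Big\{x\mapsto t\sum_{k\in\Phi}\chi(k)\,e^{i(e^{i\theta}k)\cdot x}\ :\ \theta\in\R,\ \chi\text{ a unitary character of }(\Z[\zeta],+)\Big\}.
\]
The four phases in $\chi$ describe translations and phason shifts. Since $\Z[\zeta]$ is dense in $\C$, no element of $\cQ_t$ has a nonzero period. Finally, let
\[
\eps_*=-\frac{128}{1269}\approx-0.1009,\qquad
\eps_1=-\frac{128}{1701-216\sqrt2}\approx-0.0917,\qquad
t(\eps)=\frac{4+\sqrt{16+141\eps}}{141}.
\]

\begin{thm}[Freezing into a quasicrystal]\label{thm:m1}
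Write $t=t(\eps)$ for $\eps\ge\eps_*$.
\begin{enumerate}
\item[(a)] If $\eps<\eps_*$, then $u\equiv0$ is the only ground state.
\item[(b)] If $\eps=\eps_*$, then $e(\eps)=0$, and a state is a ground state if and only if it is concentrated on $\{0\}\cup\cQ_t$. Here $t=16/423$.
\item[(c)] If $\eps_*<\eps<\eps_1$, then $e(\eps)=32t^3-846t^4<0$, and a state is a ground state if and only if it is concentrated on $\cQ_t$.
\end{enumerate}
\end{thm}

The uniform state is linearly stable for all $\eps<0$. The transition thus takes place strictly before the linear instability, and the order parameter $\E\,u(0)^2$ jumps from $0$ to $24t^2$. The next result transfers this picture to large finite $c$. Let $e_c(\eps)$ be the infimum of $\cF_c$ over all doubly periodic functions, with arbitrary period lattices.

\begin{thm}[Large stiffness]\label{thm:m2}
Let $\eps_*<\eps<\eps_1$ and $t=t(\eps)$. Then $e_c(\eps)\le e(\eps)$, and $e_c(\eps)\to e(\eps)$ as $c\to\infty$. Suppose that $c_n\to\infty$ and that the doubly periodic functions $u_n$ satisfy $\cF_{c_n}(u_n)-e_{c_n}(\eps)\to0$. Then for every $r>0$ the mean over $y$ of
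\[
\min\Big\{1,\ \inf_{U\in\cQ_t}\ \sup_{|x|\le r}|u_n(y+x)-U(x)|\Big\}
\]
tends to zero. Moreover, the infimum of the lengths of the nonzero periods of $u_n$ tends to infinity.
\end{thm}

The absence of crystals persists well beyond $\eps_1$.

\begin{thm}[No periodic ground states]\label{thm:m3}
Ground states exist for every $\eps$. If $\eps_*<\eps\le0.03$, then every doubly periodic $u\in X$ satisfies $\langle V(u)\rangle>e(\eps)$.
\end{thm}

We do not claim that $\eps_1$ is optimal. Nor do we prove that minimisers are exactly aperiodic at finite $c$, where small divisors appear.

The proof of Theorem~\ref{thm:m1} has three steps. First, only Bragg peaks contribute to the cubic term of an ergodic state. Second, the resonant triples split $\Gamma$ into rotated copies of $\Phi$. Each copy is a root system of type $D_4$, on which the energy has an explicit representation as a sum of squares. Third, different copies repel each other. This last step is delicate because fourth-order resonances between different copies exist and can have either sign. We enumerate them and absorb them into the square of the total intensity.

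Some ingredients are borrowed. The link between $D_4$ and twelvefold symmetry is classical \cite{BJS}. The first step uses the planar $L^4$ orthogonality of Fefferman and C\'ordoba \cite{Cor}. Redistributing a quartic form among the three pairings of a resonant quadruple is inspired by Foschi's work on Fourier restriction \cite{Fos}.

\subsection{Organisation of the paper}
Section~\ref{S:pre} contains the existence of ground states and the reduction to Bragg amplitudes. In Section~\ref{S:res} we study a single copy of $\Phi$. Section~\ref{S:tr} treats the interaction between copies and proves Theorem~\ref{thm:m1}. Theorems~\ref{thm:m2} and~\ref{thm:m3} are proved in Section~\ref{S:app}. The elementary list of resonances is in Appendix~\ref{S:table}.

\section{Preliminaries}\label{S:pre}
\subsection{Set up and notation}
Every state is a mixture of ergodic states, and $\cE$ is affine. It therefore suffices to bound $\cE$ and to discuss equality for ergodic states.

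Let $\mu$ be an ergodic state and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. Translations act on $L^2(\mu)$ by a unitary group $\tau_x=\int e^{ik\cdot x}\,\Pi(dk)$. The spectrum $\spec f$ of $f\in L^2(\mu)$ is the support of the measure $\|\Pi(\cdot)f\|_2^2$. We also write $u$ for the random variable $u(0)$. The equation $\cL u=0$ gives $\spec u\subset\Gamma$. For $\varphi\in C_c^\infty(\R^2)$, the operator $\varphi(D)=\int\varphi\,d\Pi$ is an integral of translations against an $L^1$ kernel, so it is bounded on each $L^p(\mu)$. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $f,g\in L^4(\mu)$ have compact spectra, then $\spec(fg)\subset\spec f+\spec g$ and $\spec\bar f=-\spec f$.
\item[(F2)] The eigenfunction $\Pi(\{k\})f$ has constant modulus, and $\Pi(\{0\})f=\E f$.
\item[(F3)] If $\varphi(0)=1$ and $f\in L^4(\mu)$, then $\varphi((D-k)/\delta)f\to\Pi(\{k\})f$ in $L^4(\mu)$ as $\delta\to0$.
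\end{enumerate}
Here (F1) is the usual rule for the Fourier support of a product, and (F2) is ergodicity. For bounded $f$, (F3) follows from the spectral theorem and interpolation. The general case follows by density, because the $L^1$ norm of the kernel does not depend on $\delta$.

\subsection{Existence of ground states}
\begin{lem}\label{lem:cpt}
Let $\mu_n$ be translation-invariant probability measures on $C(\R^2)$, concentrated on $H^4_{\rm loc}$, such that
\[
\sup_n\E_nV(u(0))<\infty,\qquad \E_n\int_{[0,1]^2}(\cL u)^2\,dx\to0 .
\]
Then a subsequence converges weakly to a state $\mu$, and $\cE(\mu)\le\liminf\E_nV(u(0))$ along it.
\end{lem}
\begin{proof}
Since $V(s)\ge s^4/8-C$, the fourth moments are bounded. Interior elliptic estimates then bound $\E_n\|u\|^2_{H^4}$ on every disc, so the sequence is tight in $C(\R^2)$. For a test function $\psi$ we have $\E_n|\int u\,\cL\psi|\to0$. Hence every limit is concentrated on $X$. The remaining assertions follow from Fatou's lemma, as $V$ is continuous and bounded below.
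\end{proof}
Applied to a minimising sequence of states, the lemma gives a ground state for every $\eps$.

\subsection{Reduction to Bragg amplitudes}
For an ergodic state put
\[
z_k=\Pi(\{k\})u,\qquad p_k=|z_k|^2,\qquad P=\E u^2\ge\sum_kp_k .
\]
The $p_k$ are constants, only countably many are nonzero, and $z_{-k}=\bar z_k$. For $k\neq0$ the equation $a+b=k$ has finitely many solutions $(a,b)\in\Gamma^2$, so we may define
\[
\gamma_k=\sum_{a,b\in\Gamma,\ a+b=k}z_az_b .
\]

\begin{prop}\label{prop:bragg}
For an ergodic state we have, almost surely,
\begin{equation}\label{eq:bragg}
\E u^3=\sum_{a+b+k=0}z_az_bz_k,\qquad \E u^4\ge P^2+\sum_{k\ne0}|\gamma_k|^2 .
\end{equation}
\end{prop}
\begin{proof}
Fix $k\neq0$, and let $S\subset\Gamma$ be the finite set of points which occur in a solution of $a+b=k$. Take $\varphi=1$ near $0$, and for small $\delta$ write
\[
u=\sum_{a\in S}\varphi((D-a)/\delta)u+w .
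\]
Then $\spec w\subset\Gamma\setminus S$, so $k\notin\spec w+\Gamma$. By (F1), the terms of $u^2$ which contain $w$ are annihilated by $\Pi(\{k\})$. Letting $\delta\to0$ and using (F3), we find $\Pi(\{k\})(u^2)=\gamma_k$. Bessel's inequality for $u^2$ and (F2) give the second assertion.

For the first assertion we show that, for $f,g,h\in L^4(\mu)$ with spectra in $\Gamma$,
\begin{equation}\label{eq:tri}
|\E\,fgh|\le C\|f\|_2\|g\|_2\,\sup_k\|\Pi(\{k\})h\|_2 .
\end{equation}
Choose a smooth nonnegative partition of unity $(\varphi_i)$ near $\Gamma$, subordinate to discs of radius $\delta$ with bounded overlap. Put $f_i=\varphi_i(D)f$, and define $g_j$ and $h_l$ likewise. By (F1), $\E f_ig_jh_l=0$ unless the three discs contain points $a,b,k\in\Gamma$ with sum zero. Up to congruence there are four triangles with sides in $\{1,q\}$, and none is degenerate. Hence each index $i$, and each index $j$, occurs in a bounded number of such triples, and the angle between the lines $\R a$ and $\R b$ is bounded away from zero.

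The spectrum of $|f_i|^2$ consists of chords of a short arc. It therefore lies in a double cone of opening $O(\delta)$ about $a^\perp$. Similarly, the spectrum of $|g_j|^2$ lies in such a cone about $b^\perp$. For small $\delta$ the two cones meet only at the origin, and (F2) yields
\[
\E\,|f_i|^2|g_j|^2=\|f_i\|_2^2\|g_j\|_2^2 .
\]
Thus $|\E f_ig_jh_l|\le\|f_i\|_2\|g_j\|_2\|h_l\|_2$. Summing with the Cauchy--Schwarz inequality gives
\[
|\E\,fgh|\le C\|f\|_2\|g\|_2\max_l\|h_l\|_2 .
\]
As $\delta\to0$, the upper limit of $\max_l\|h_l\|_2^2$ is at most the largest atom of the spectral measure of $h$. This proves \eqref{eq:tri}.

Now let $v$ be the sum of the $z_k$ over a finite symmetric set of frequencies. By \eqref{eq:tri},
\[
|\E u^3-\E v^3|=|\E\,(u-v)(u^2+uv+v^2)|\le 3CP\sup_k\|\Pi(\{k\})(u-v)\|_2 .
\]
This tends to zero as the finite set exhausts the atoms. Each product $z_az_bz_k$ with $a+b+k=0$ is invariant, hence constant, and the other products have mean zero. The resulting series converges absolutely, since each frequency lies in a bounded number of triples and $\sum_k p_k^{3/2}<\infty$.
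\end{proof}

From now on we fix a typical realisation and treat the $z_k$ as complex numbers.

\section{The resonant modes}\label{S:res}
\subsection{The root system}
We call the rotated copies $e^{i\theta}\Phi$ \emph{classes}. They partition $\Gamma$. A class consists of twelve points of the inner circle, spaced by $30^\circ$, and twelve points of the outer circle, offset from these by $15^\circ$. The first two rows of Table~\ref{tab} show that every triple in $\Gamma$ with sum zero lies in a single class.

\begin{lem}\label{lem:D4}
There is a positive definite inner product on the rank four lattice $\Z[\zeta]$ for which $\Phi$ is a root system of type $D_4$ with root lattice $\Z[\zeta]$.
\end{lem}
\begin{proof}
For $m\in\Z[\zeta]$ write $|m|^2=r+s\sqrt3$ with $r,s\in\Z$, and put $N(m)=r-s$. The number $r-s\sqrt3$ is the squared modulus of a Galois conjugate of $m$, and $N(m)$ is a convex combination of $r\pm s\sqrt3$ with fixed positive weights. So $N$ is a positive definite integral quadratic form. The vectors with $N=1$ form a simply laced root system. It contains $\Phi$, and hence the basis $1,\zeta,\zeta^2,\zeta^3$. The only simply laced root system of rank four with at least $24$ roots is $D_4$, which has exactly $24$.
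\end{proof}

We may therefore compute additive relations in $\Phi$ in the model $\{\pm e_i\pm e_j\}\subset\R^4$, where roots have squared length $2$. The twelve pairs $\{\pm a\}$, which we call \emph{lines}, form three frames of four mutually orthogonal lines. Lines from different frames make an angle of $60^\circ$. A nonzero sum of two roots has squared length $2$, $4$, $6$ or $8$. It is then the sum of exactly $4$, $3$, $1$ or $1$ unordered pairs of roots, respectively.

\subsection{A sharp inequality in one class}
Let $z=(z_a)_{a\in\Phi}$ satisfy $z_{-a}=\bar z_a$. Throughout this subsection, $\gamma_k$ is formed from these amplitudes alone. The second, third and fourth moments of $\sum_a z_ae^{ia\cdot x}$ are
\[
P(z)=\sum_{a\in\Phi}|z_a|^2,\qquad T(z)=\sum_{k\in\Phi}\gamma_k\bar z_k,\qquad M(z)=P(z)^2+\sum_{k\ne0}|\gamma_k|^2 .
\]
For $z=t\chi$, with $\chi$ a unitary character, they equal $24t^2$, $192t^3$ and $3384t^4$.

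\begin{prop}\label{prop:sos}
Let $B>27/16$, and put $A=\frac{47}8-\frac83B$ and $t=\frac1{12B}$. Then
\begin{equation}\label{eq:one}
\frac14M(z)-\frac13T(z)\ge\frac A4P(z)^2-\frac1{9B}P(z).
\end{equation}
Equality holds if and only if $z=0$ or $z=t\chi$ for a unitary character $\chi$ of $\Z[\zeta]$.
\end{prop}
\begin{proof}
Write $P=P(z)$, and give the line $\ell=\{\pm a\}$ the mass $n_\ell=2|z_a|^2$. Let $S_0=\sum n_\ell^2$. Let $S_1$ and $S_2$ be the sums of $n_\ell n_{\ell'}$ over ordered pairs of lines at $60^\circ$ and at $90^\circ$, respectively. Thus $P^2=S_0+S_1+S_2$.

For an unordered pair $\pi=\{a,b\}$ put $m_\pi=2z_az_b$ if $a\ne b$, and $m_\pi=z_a^2$ if $a=b$. Then $\gamma_k$ is the sum of the $m_\pi$ over the pairs with sum $k$. Expand $\sum_{k\neq0}|\gamma_k|^2$. The diagonal terms from the vectors $k$ of squared length $2,4,6,8$ add up to
\[
S_1,\qquad 2S_2,\qquad S_1,\qquad \tfrac12S_0,
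\]
respectively. The off-diagonal terms come from sets of four distinct roots with sum zero and no two opposite. In such a set, the inner products of one root with the other three lie in $\{-1,0,1\}$ and add up to $-2$. They are therefore $-1,-1,0$. So two of the three splittings of the set into pairs have sums of squared length $2$, and one has sums of squared length $4$. All three splittings contribute the same product of amplitudes. If $O$ is the total off-diagonal contribution from squared length $4$, the contribution from squared length $2$ is therefore $2O$. Hence
\begin{equation}\label{eq:M}
M(z)=\tfrac32S_0+3S_1+3S_2+3O .
\end{equation}

Let $G_1,G_2,G_3$ be the masses of the three frames. In the following sums, $\pi$ runs over the pairs with sum $k$. The same bookkeeping gives four nonnegative quantities:
\begin{align*}
H&=\sum_{k\in\Phi}|\gamma_k|^2=S_1+2O,\\
Y&=\sum_{k\in\Phi}\sum_\pi\big|m_\pi-\tfrac14\gamma_k\big|^2=\tfrac34S_1-\tfrac12O,\\
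Y'&=\sum_{k\text{ of squared length }4}\ \sum_\pi\big|m_\pi-\tfrac13\gamma_k\big|^2=\tfrac43S_2-\tfrac13O,\\
Z&=\sum_{i=1}^3\big(G_i-\tfrac13P\big)^2=\tfrac23S_0-\tfrac13S_1+\tfrac23S_2 .
\end{align*}
Comparing the coefficients of $S_0,S_1,S_2,O$ with \eqref{eq:M}, we obtain the identity
\[
M(z)=AP^2+BH+\Big(4B-\frac{27}4\Big)Y+\frac98Y'+\Big(4B-\frac{105}{16}\Big)Z .
\]
The last three coefficients are positive. Since $8t=2/(3B)$, we also have
\[
\frac B4H-\frac13T(z)=\frac B4\sum_{k\in\Phi}|\gamma_k-8tz_k|^2-\frac P{9B}.
\]
This proves \eqref{eq:one}. All the squares vanish for $z=0$ and for $z=t\chi$.

Conversely, equality forces $Y=0$ and $\gamma_k=8tz_k$ for $k\in\Phi$. This means that
\begin{equation}\label{eq:mult}
z_az_b=t\,z_{a+b}\qquad\text{whenever }a,\ b,\ a+b\in\Phi .
\end{equation}
Applied cyclically to a triple with sum zero, \eqref{eq:mult} shows that the three moduli are all $0$ or all $t$. The graph which joins lines at $60^\circ$ is connected, so $z=0$ or $|z_a|=t$ for all $a$. In the second case, let $\chi$ be the character which agrees with $z/t$ on a system of simple roots. Every positive root which is not simple is the sum of a positive root and a simple root. Induction on the height, using \eqref{eq:mult}, gives $z=t\chi$.
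\end{proof}

\section{The freezing transition}\label{S:tr}
Consider an ergodic state. Let $z^1,z^2,\dots$ be the restrictions of its Bragg amplitudes to the classes, and write $P_j,T_j,M_j$ for their moments. We order the classes so that $P_1\ge P_2\ge\cdots$, allowing zeros. Since each resonant triple lies in one class, Proposition~\ref{prop:bragg} gives $\E u^3=\sum_jT_j$. The quartic term does not split in this way, but it satisfies the following bound.

\begin{lem}[Repulsion between classes]\label{lem:rep}
With $\kappa=1-1/\sqrt2$, every ergodic state satisfies
\[
\E u^4\ge\sum_jM_j+\kappa\Big(P^2-\sum_jP_j^2\Big).
\]
\end{lem}

We first deduce the main theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:m1}]
Let $\eps<\eps_1$, let $\mu$ be ergodic, and put
\[
F(z)=\tfrac14M(z)-\tfrac13T(z)-\tfrac\eps2P(z).
\]
The ordering of the classes implies
\[
P^2-\sum_jP_j^2\ge2P_1\sum_{j\ge2}P_j\ge2\sum_{j\ge2}P_j^2 .
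\]
By Lemma~\ref{lem:rep},
\[
\cE(\mu)\ge F(z^1)+\sum_{j\ge2}\Big(F(z^j)+\frac\kappa2P_j^2\Big)-\frac\eps2\Big(P-\sum_jP_j\Big).
\]
For $j\ge2$ we use Proposition~\ref{prop:sos} with $B=\frac{141}{64}+\frac34\kappa$. Then $A=-2\kappa$ and $2/(9B)=-\eps_1$, so
\[
F(z^j)+\frac\kappa2P_j^2\ge\frac{\eps_1-\eps}2P_j .
\]
Since $\eps_1<0$, it follows that
\begin{equation}\label{eq:dom}
\cE(\mu)\ge F(z^1)+\frac{\eps_1-\eps}2\,(P-P_1).
\end{equation}

Suppose first that $\eps\le\eps_*$. Take $B=141/64$, for which $A=0$, $t=16/423$ and $2/(9B)=-\eps_*$. Proposition~\ref{prop:sos} gives
\[
F(z^1)\ge\frac{\eps_*-\eps}2P_1 .
\]
If $\eps<\eps_*$, then \eqref{eq:dom} shows that $\cE(\mu)>0$ unless $P=0$. This proves (a). If $\eps=\eps_*$, then $\cE(\mu)\ge0$, and equality requires $P=P_1$ and $z^1=0$ or $z^1=t\chi$.

Suppose next that $\eps_*<\eps<\eps_1$. The number $t=t(\eps)$ solves $\eps=141t^2-8t$ and satisfies $16/423<t<1/24$. Take $B=1/(12t)>2$. Then
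\[
A=\frac{47}8-\frac2{9t}>0,\qquad \frac\eps2+\frac1{9B}=12At^2 ,
\]
and Proposition~\ref{prop:sos} yields
\[
F(z^1)\ge\frac A4\big(P_1-24t^2\big)^2-144At^4\ge32t^3-846t^4 .
\]
The right-hand side is negative. By \eqref{eq:dom} it is a lower bound for $\cE(\mu)$, and equality requires $P=P_1$ and $z^1=t\chi$.

If $P=P_1$, then the whole spectral measure of $u$ is carried by the first class. Almost every realisation is then the trigonometric polynomial with coefficients $z^1$. So in the equality cases $\mu$ is concentrated on $\cQ_t$, or on $\{0\}$ when this is allowed. Conversely, every $U\in\cQ_t$ has
\[
\langle V(U)\rangle=-12\eps t^2-64t^3+846t^4=32t^3-846t^4 .
\]
Hence every invariant probability measure on the compact invariant set $\cQ_t$ has this energy, which is zero at $\eps=\eps_*$. The ergodic decomposition completes the proof of (b) and (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
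A \emph{representation} of $k\ne0$ is an unordered pair $\pi=\{a,b\}\subset\Gamma$ with $a+b=k$, where $a=b$ is allowed. Define $m_\pi$ as in the proof of Proposition~\ref{prop:sos}. We call $\pi$ \emph{internal} if $a$ and $b$ belong to the same class, and \emph{external} otherwise. A \emph{clash} is an unordered pair $\{\pi,\pi'\}$ of distinct representations of the same $k$, such that one of them is internal to some class and the other is not internal to that class.

Split $\gamma_k$ into the contributions of the representations internal to each class and the contribution of the external ones. We expand $|\gamma_k|^2$, discard the square of the external part, and sum over $k$. This gives
\begin{equation}\label{eq:clash}
\sum_{k\ne0}|\gamma_k|^2\ge\sum_j(M_j-P_j^2)-2\sum_{\text{clashes}}|m_\pi||m_{\pi'}| .
\end{equation}

For $a,a'\in\Gamma$ put $\omega(a,a')=\sqrt2$ if $|a|\ne|a'|$, and $\omega(a,a')=1/\sqrt2$ if $|a|=|a'|$. A vector $k\neq0$ has at most one representation on a given circle, so the points of a clash do not all lie on one circle. Consequently at least half of the pairs $(a,a')\in\pi\times\pi'$ have $|a|\neq|a'|$, and the product of their weights $\omega$ over $\pi\times\pi'$ is at least $1$. The inequality of arithmetic and geometric means gives
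\begin{equation}\label{eq:amgm}
|m_\pi||m_{\pi'}|\le\sum_{a\in\pi}\sum_{a'\in\pi'}\omega(a,a')\,p_ap_{a'} .
\end{equation}
Here $\pi$ and $\pi'$ are treated as sets, so there are only two terms when one of them is a doubled point.

We now count how often a given product $p_ap_{a'}$ occurs. A \emph{marked clash} is a clash together with a choice of one point from each of its two representations. Appendix~\ref{S:table} lists all marked clashes up to the action of $O(2)$. There are $31$ orbits. In each, the angle between the lines through the two marked points is not a multiple of $15^\circ$, so the marked points belong to different classes. Moreover, these $31$ angles are pairwise distinct.

Fix an unordered pair of antipodal pairs $\{\pm a\},\{\pm a'\}$ from different classes. The angle between them determines at most one orbit. As that angle is neither $0^\circ$ nor $90^\circ$, at most two elements of $O(2)$ carry the marked antipodal pairs of a representative to the given ones if $|a|\ne|a'|$. At most four do so if $|a|=|a'|$. In both cases the total weight of $p_ap_{a'}$ in the sum of \eqref{eq:amgm} over all clashes is at most $2\sqrt2$. The same two antipodal pairs account for eight terms $p_ap_{a'}$ in $\sum_{i\ne j}P_iP_j$. Therefore
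\[
2\sum_{\text{clashes}}|m_\pi||m_{\pi'}|\le\frac{4\sqrt2}8\sum_{i\ne j}P_iP_j\le\frac1{\sqrt2}\Big(P^2-\sum_jP_j^2\Big).
\]
Combining this with \eqref{eq:clash} and \eqref{eq:bragg} proves the lemma.
\end{proof}

\section{Applications}\label{S:app}
\subsection{The model with finite stiffness}
\begin{proof}[Proof of Theorem~\ref{thm:m2}]
Approximate $1,\zeta,\zeta^2,\zeta^3$ by points of $N^{-1}\Z^2$. This defines additive maps $h_N:\Z[\zeta]\to N^{-1}\Z^2$ which converge pointwise to the inclusion as $N\to\infty$. The function
\[
U_N(x)=t\sum_{k\in\Phi}e^{ih_N(k)\cdot x}
\]
is doubly periodic. For large $N$, no nonzero sum of at most four roots is mapped to zero. Hence $\langle V(U_N)\rangle=e(\eps)$, while $\langle(\cL U_N)^2\rangle\to0$. This proves $e_c(\eps)\le e(\eps)$ for every $c$.

Let $u_n$ be as in the statement, and let $\mu_n$ be the law of a uniformly distributed translate of $u_n$. Since $V$ is bounded below, we have $\langle(\cL u_n)^2\rangle=O(1/c_n)$. By Lemma~\ref{lem:cpt}, every subsequence has a further subsequence which converges to a state $\mu$ with
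\[
e(\eps)\le\cE(\mu)\le\liminf e_{c_n}(\eps)\le e(\eps).
\]
Thus $e_{c_n}(\eps)\to e(\eps)$, and $\mu$ is concentrated on $\cQ_t$ by Theorem~\ref{thm:m1}. The truncated distance to $\cQ_t$ in the statement is a bounded continuous function on $C(\R^2)$, so its mean tends to zero.

Finally, suppose that along a subsequence $u_n$ has a nonzero period of bounded length. Passing to integer multiples and to a further subsequence, we may assume that these periods converge to some $y\ne0$. The limit $\mu$ is then concentrated on functions with period $y$. This is impossible, as $\cQ_t$ contains no such function.
\end{proof}

\subsection{Exclusion of periodic patterns}
A regular hexagonal pattern with six equal real amplitudes $s$ has moments $6s^2$, $12s^3$ and $90s^4$. Its optimal energy is
\[
e_6(\eps)=\min_{s\ge0}\Big(-3\eps s^2-4s^3+\frac{45}2s^4\Big).
\]

\begin{prop}\label{prop:per}
If $\eps\le0.03$, then every doubly periodic $u\in X$ satisfies $\langle V(u)\rangle\ge e_6(\eps)$.
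\end{prop}
\begin{proof}
Let $\Sigma\subset\Gamma$ be the finite spectrum of $u$, and let $P=\langle u^2\rangle$. If $\Sigma$ contains no triple with sum zero, then
\[
\langle V(u)\rangle\ge\tfrac14P^2-\tfrac\eps2P\ge-\tfrac14\max\{\eps,0\}^2 .
\]
This suffices, because $e_6\le0$ and $e_6(\eps)\le-(2/15)^3$ for $\eps\ge0$.

Otherwise, choose such a triple and two of its members $a,b$ with $|a|=|b|$. Every $k\in\Sigma$ has the form $ra+r'b$ with $r,r'\in\mathbb Q$. If the triple is equilateral, then $|k|^2/|a|^2$ is rational, so $\Sigma$ lies on one circle. If it is not equilateral, then
\[
|k|^2/|a|^2=r^2+r'^2\pm\sqrt3\,rr'
\]
must equal $1$ or $2\pm\sqrt3$, with the same sign. This forces $\Sigma=\{\pm a,\pm b,\pm(a+b)\}$.

In both cases, every quadruple in $\Sigma$ with sum zero consists of two opposite pairs, and the resonant triples belong to disjoint hexagons. Let $n_\ell$ be the masses of the lines, let $S_0=\sum n_\ell^2$, and let $h_j$ be the masses of the hexagons. Every line belongs to one hexagon if we allow zero amplitudes. Then
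\[
\langle u^4\rangle=3P^2-\tfrac32S_0,\qquad
\tfrac13\langle u^3\rangle\le\sqrt2\sum_{\text{hexagons}}\sqrt{n_1n_2n_3}\le\frac B4\Big(\sum_jh_j^2-S_0\Big)+\frac P{9B}
\]
for every $B>0$. The last step sums the inequality $\frac{\sqrt2}3\sqrt{n_1n_2n_3}\le\frac B2n_2n_3+\frac{n_1}{9B}$ cyclically. We have $S_0\ge\frac13\sum h_j^2$ and $\sum h_j^2\le P^2$. For $B\ge3/2$ it follows that
\[
\langle V(u)\rangle\ge\frac14\Big(\frac52-\frac{2B}3\Big)P^2-\Big(\frac\eps2+\frac1{9B}\Big)P .
\]
If $\eps\le-8/135$, the choice $B=15/4$ shows that the energy is nonnegative. If $-8/135<\eps\le0.03$, write $\eps=15s^2-2s$ with $4/45<s<0.147$, and take $B=1/(3s)$. Minimising over $P$ gives the lower bound $2s^3-\frac{45}2s^4$. This is the energy of the hexagonal pattern of amplitude $s$, so it equals $e_6(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m3}]
Existence follows from Lemma~\ref{lem:cpt}. By Proposition~\ref{prop:per}, it remains to show that $e(\eps)<e_6(\eps)$. For $\eps_*<\eps\le-8/135$ we have $e_6(\eps)=0$, whereas the elements of $\cQ_{16/423}$ have negative energy.

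For $-8/135<\eps\le0.03$, use equal real amplitudes $\sigma$ on a subsystem of type $A_3$ in $\Phi$. This pattern has moments $12\sigma^2$, $48\sigma^3$ and $540\sigma^4$. Choose $\sigma$ so that its second moment equals that of the optimal hexagonal pattern, namely $\rho^2=6s^2$ with $s$ as in the previous proof. Its energy minus $e_6(\eps)$ is then
\[
-\frac{2-\sqrt2}{3\sqrt3}\,\rho^3+\frac5{16}\,\rho^4 .
\]
This is negative for $0<\rho<0.3607$, and here $\rho<0.147\sqrt6<0.3601$.
\end{proof}

\begin{rem}
At $\eps=0.03$ the optimal energies of the hexagonal, dodecagonal and $A_3$ patterns with equal amplitudes are approximately $-0.004145$, $-0.004156$ and $-0.004349$. The conclusion of Theorem~\ref{thm:m1}(c) therefore fails before the dodecagonal and hexagonal energies cross. We do not know where the dodecagonal phase ends.
\end{rem}

\appendix
\section{The resonances of two circles}\label{S:table}
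Write $\ii(\phi)$ and $\oo(\phi)$ for the points of the inner and outer circles at an angle of $\phi$ degrees from $k$. A vector $k\ne0$ has at most one representation on each circle. It has at most two mixed representations, which are mirror images in the line $\R k$. A representation with $|a|=\rho$ and $|b|=\rho'$ is determined by the law of cosines,
\[
\cos\angle(a,k)=\frac{|k|^2+\rho^2-\rho'^2}{2|k|\rho}.
\]

Two points of one class on the same circle differ in angle by a multiple of $30^\circ$, and two on different circles by an odd multiple of $15^\circ$. So a nonzero $k$ with an internal representation has $|k|^2$ equal to one of the nine values in Table~\ref{tab}, or to one of $6+3\sqrt3$, $7+4\sqrt3$, $8+4\sqrt3$. These last three exceed $(1+q)^2$. For them the representation is unique and there is no clash.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l|l}
$|k|^2$ & internal & external & angles of marked clashes\\ \hline
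$1$ & $\{\ii(\pm60)\}$, $\{\oo(\pm75)\}$, & none & none\\
 & $\{\ii(150),\oo(-15)\}$ & & \\ \hline
$2+\sqrt3$ & $\{\ii(\pm15)\}$, $\{\oo(\pm60)\}$, & none & none\\
 & $\{\ii(75),\oo(-30)\}$ & & \\ \hline
$4+2\sqrt3$ & $\{\oo(\pm45)\}$, $\{\ii(30),\oo(-15)\}$ & none & none\\ \hline
$2-\sqrt3$ & $\{\ii(\pm75)\}$ & $\{\oo(\pm82.30)\}$ & $7.3,\ 22.7$\\ \hline
$2$ & $\{\ii(\pm45)\}$ & $\{\oo(\pm68.53)\}$ & $23.5,\ 66.5$\\
 & $\{\ii(105),\oo(-30)\}$ & & $36.5,\ 6.5,\ 38.5,\ 81.5$\\ \hline
$3$ & $\{\ii(\pm30)\}$ & $\{\oo(\pm63.37)\}$ & $33.4,\ 86.6$\\
 & & $\{\ii(85.56),\oo(-31.07)\}$ & $55.6,\ 64.4,\ 61.1,\ 1.1$\\ \hline
$4$ & $\{\ii(0),\ii(0)\}$ & $\{\oo(\pm58.83)\}$ & $58.8$\\
 & & $\{\ii(71.52),\oo(-29.40)\}$ & $71.5,\ 29.4$\\ \hline
$4+\sqrt3$ & $\{\ii(51.21),\oo(-23.79)\}$ & $\{\oo(\pm51.71)\}$ & $0.5,\ 77.1,\ 75.5,\ 27.9$\\
 & & & mirror: $77.6,\ 27.4,\ 47.6$\\ \hline
$5+2\sqrt3$ & $\{\ii(9.90),\oo(-5.10)\}$ & $\{\oo(\pm41.15)\}$ & $31.3,\ 51.0,\ 46.3,\ 36.0$\\
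 & & & mirror: $19.8,\ 4.8,\ 10.2$
\end{tabular}
\medskip
\caption{All representations of $k$, up to reflection in $\R k$. Integer angles are exact, and the others are rounded.}\label{tab}
\end{table}

In each of the first seven rows, all internal representations and their mirror images belong to a single class. Clashes therefore occur only between an internal and an external representation. In the last two rows, the internal representation and its mirror image bel to different classes, so they also clash with each other. These clashes are labelled ``mirror''.

The last column gives, for each $O(2)$-orbit of marked clashes, the angle in $[0^\circ,90^\circ]$ between the lines through the two marked points. It is obtained by subtracting the listed angles and reducing modulo $180^\circ$ and sign. Any two of the $31$ values differ by more than $0.3^\circ$, and each is more than $0.3^\circ$ away from every multiple of $15^\circ$. The displayed precision is thus sufficient for the two properties used in Lemma~\ref{lem:rep}.

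\end{document}
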